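\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{prop}[mydef]{Proposition}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{cor}[mydef]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Spec}{Spec}
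\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\APerf}{APerf}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\HC}{HC}

\begin{document}
\title{The Hodge-to-de Rham spectral sequence of formally proper stacks and Hodge-proper varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Hodge-to-de Rham degeneration in characteristic zero under weak forms of properness. Halpern-Leistner and Preygel asked whether it holds for every smooth formally proper stack, and whether every formally proper stack has a formally proper model over a finitely generated ring. We answer both questions in the negative. For a connected linear algebraic group $G$, we prove that $BG$ is formally proper exactly when $G$ has no additive characters, whereas the spectral sequence of $[X/G]$, with $X$ smooth and proper, degenerates exactly when a central cocharacter of a Levi subgroup contracts the unipotent radical. We also construct, for every $r\geq 1$, a smooth quasi-projective complex variety with finite-dimensional Hodge cohomology whose spectral sequence has a nonzero differential $d_r$.
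\end{abstract}

\tableofcontents

\section{Introduction}
This paper asks how much properness is needed for the Hodge-to-de Rham spectral sequence to degenerate. Throughout, $F$ is an algebraically closed field of characteristic zero, and degeneration means degeneration at $E_1$.

\subsection{Context}
A smooth algebraic stack $\cX$ of finite type over $F$ has a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{p,q}=H^q(\cX,\Lambda^p\LL_{\cX})\Longrightarrow H^{p+q}_{dR}(\cX).
\end{equation}
For proper schemes it degenerates by Hodge theory, or by the reduction mod $p$ argument of Deligne and Illusie \cite{DI}. Stacks with positive-dimensional affine stabilizers are never proper, but \eqref{eq:ss} often degenerates for them too. Teleman \cite{Tel} proved this for a large class of quotients by reductive groups.

Two substitutes for properness have been proposed in this setting. Halpern-Leistner and Preygel \cite{HLPr} introduced \emph{formally proper} stacks, those which universally satisfy Grothendieck's existence theorem. Their examples include many quotient stacks, such as $BG$ for reductive $G$. Kubrak and Prikhodko \cite{KP} call $\cX$ \emph{Hodge-proper} if each $E_1^{p,q}$ is finite-dimensional. They prove degeneration when $\cX$ is \emph{Hodge-properly spreadable}, that is, when this finiteness already holds for a model over a finitely generated ring. They verify this for several classes of quotients, including quotients by non-reductive groups with a contracting cocharacter.

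Kubrak and Prikhodko also observe that $B\Ga$ is Hodge-proper and that its spectral sequence does not degenerate. However, $B\Ga$ is not formally proper. This leaves Questions 1.3.2 and 1.3.3 of \cite{HLPr}, which are discussed again in \cite[Section 1.3]{KP}:
\begin{center}
Does every formally proper stack admit a formally proper spreading?\\
Does \eqref{eq:ss} degenerate for every smooth formally proper stack in characteristic zero?
\end{center}
One may also ask whether Hodge-properness alone implies degeneration when $\cX$ is a scheme. We show that all three answers are negative.

\subsection{Main results}
Let $G$ be a connected linear algebraic group over $F$, with Levi decomposition $G=L\ltimes U$. We call $G$ \emph{conical} if some cocharacter of the center of $L$ has only positive weights on $\fu=\mathrm{Lie}\,U$. For example, reductive groups and their parabolic subgroups are conical.

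\begin{thm}\label{thm:main}
\begin{enumerate}[label=\roman*)]
\item $BG$ is formally proper if and only if $\Hom(G,\Ga)=0$. In that case $[\mathbb{P}(W)/G]$ is formally proper for every nonzero finite-dimensional representation $W$.
\item Let $X$ be a nonempty smooth proper $F$-scheme with an action of $G$. The following are equivalent:
\begin{enumerate}[label=\alph*)]
\item the spectral sequence \eqref{eq:ss} of $[X/G]$ degenerates;
\item $[X/G]$ is Hodge-properly spreadable;
\item $G$ is conical.
\end{enumerate}
\end{enumerate}
\end{thm}

The implications c)$\Rightarrow$b)$\Rightarrow$a) belong to the theory of \cite{KP}. What we add in ii) is the converse.

Many groups satisfy the condition in i) without being conical. Every perfect non-reductive group does, for instance $SL_2\ltimes\Ga^2$. A smaller example is
\begin{equation}
G_0=\Gm\ltimes\Ga^2,\qquad \lambda\cdot(x,y)=(\lambda x,\lambda^{-1}y).
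\end{equation}

\begin{cor}\label{cor:main}
The smooth stack $BG_0$ is formally proper over $F$. Its Hodge-to-de Rham spectral sequence does not degenerate, and it has neither a formally proper nor a Hodge-proper spreading.
\end{cor}

Degeneration also fails for formally proper stacks whose generic stabilizer is trivial. To see this, apply Theorem \ref{thm:main} to $[\mathbb{P}(F\oplus\mathrm{End}\,W_0)/G_0]$, where $W_0$ is a faithful representation and $G_0$ acts on $\mathrm{End}\,W_0$ by left multiplication.

Our second result concerns schemes.

\begin{thm}\label{thm:variety}
For every $r\geq 1$ there is a smooth connected quasi-projective complex variety $X$ of dimension $2r+1$ such that every $H^q(X,\Omega_X^p)$ is finite-dimensional and the differential
\begin{equation}
d_r:E_r^{0,r}\longrightarrow E_r^{r,1}
\end{equation}
of \eqref{eq:ss} is nonzero.
\end{thm}

In particular, degeneration fails for a Hodge-proper threefold. We do not treat surfaces.

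\subsection{Methods of proof}
\textbf{Automatic nilpotence.} A representation of $G$ is a $(\fg,L)$-module on which $\fu$ acts locally nilpotently. Grothendieck's existence theorem for $(\fg,L)$-modules follows formally from the reductive case, but nilpotence can be lost in an adic limit. We show that if $G$ has no additive characters, then $\fu$ acts nilpotently on every $(\fg,L)$-module with finitely many $L$-types. The obstruction coming from additive characters is familiar from the theory of Hom-schemes of algebraic groups, cf.\ \cite{Br2}.

\textbf{Invariant functions.} A Leray--Hirsch argument and Borel's fixed point theorem reduce a)$\Rightarrow$c) to the classifying stack of a Borel subgroup $B$. For this stack, degeneration forces every $B$-invariant function on the Lie algebra of the unipotent radical to be constant. This places the weights in an open half-space.

\textbf{Doubling a boundary divisor.} Serre's surface \cite[Chapter VI, \S3]{Har} is an open subset of a ruled surface over an elliptic curve, with finite-dimensional Hodge cohomology. Gluing two copies of the ruled surface along it doubles $H^1(\OO)$ without changing the first Betti number. The resulting scheme is not separated. We pass to a separated $\Gm$-torsor over it, twisted by a non-torsion line bundle so that the nonzero weights contribute no cohomology. Both ingredients are the standard sources of anti-affine groups, cf.\ \cite{Br1}. Other non-proper Hodge-proper schemes are discussed in \cite{KP}.

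\subsection{Relation to other directions}
\textbf{Non-commutative Hodge theory.} Halpern-Leistner and Pomerleano \cite{HLPo} proved that the spectral sequence from Hochschild to periodic cyclic homology degenerates for $\Perf([X/G])$, for many quotients by reductive groups. Proposition \ref{prop:nc} shows that this does not extend to all smooth formally proper stacks either. For other limits to non-commutative degeneration, see \cite{Efi}.

\textbf{Long differentials.} Arbitrarily long differentials are known to occur for compact non-K\"ahler manifolds \cite{BR} and in positive characteristic \cite{Che}. Theorem \ref{thm:variety} is a counterpart for complex algebraic varieties with finite-dimensional Hodge cohomology.

\subsection*{Organization}
Section 2 collects definitions and known results. Section 3 proves Theorem \ref{thm:main} i). Section 4 proves Theorem \ref{thm:main} ii) and Corollary \ref{cor:main}. Section 5, which can be read independently, proves Theorem \ref{thm:variety}.

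\section{Hodge cohomology and notions of properness}

\subsection{Hodge cohomology of stacks}
We write $H^{p,q}(\cX)=H^q(\cX,\Lambda^p\LL_\cX)$. The spectral sequence \eqref{eq:ss} comes from the Hodge filtration on the de Rham complex, cf.\ \cite{KP}. It lies in the first quadrant, and it is functorial and multiplicative. For a linear algebraic group $G$ one has $\LL_{BG}=\fg^*[-1]$, and therefore
\begin{equation}\label{eq:BG}
H^{p,q}(BG)=H^{q-p}(G,\Sym^p\fg^*),
\end{equation}
cf.\ \cite{Tot}. For a torus $T$, this says that $H^{p,q}(BT)=0$ for $p\neq q$ and $\bigoplus_pH^{p,p}(BT)=\OO(\ft)$.

A \emph{spreading} of $\cX$ is a finitely presented stack $\cX_R$ over a finitely generated subring $R\subset F$ with $\cX_R\otimes_RF\simeq\cX$. Any two spreadings become equivalent after enlarging $R$ \cite{KP}. A smooth spreading is \emph{Hodge-proper} if each $H^q(\cX_R,\Lambda^p\LL_{\cX_R/R})$ is a finitely generated $R$-module.

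\begin{thm}[Kubrak--Prikhodko \cite{KP}]\label{thm:KP}
If a smooth Artin stack over $F$ has a Hodge-proper spreading, then \eqref{eq:ss} degenerates.
\end{thm}

\subsection{Formal properness}
In this subsection and in Section 3, affine schemes are derived and complexes are indexed homologically. For a prestack $Y$, let $\QCoh(Y)$ be the limit of the derived $\infty$-categories of the affine schemes mapping to $Y$. Let $\APerf(Y)$ be the full subcategory of objects that are almost perfect on every such affine scheme. On a Noetherian derived algebraic stack, these are the bounded below complexes with coherent homotopy sheaves.

Let $\cT$ be a Noetherian derived algebraic stack and $Z\subset|\cT|$ a closed subset. The \emph{completion} $\widehat{\cT}$ is the subfunctor of maps $\Spec A\to\cT$ whose set-theoretic image lies in $Z$.

\begin{mydef}[cf.\ {\cite[Definition 1.1.3]{HLPr}}]
$\cT$ is \emph{complete along $Z$} if $\APerf(\cT)\to\APerf(\widehat{\cT})$ is an equivalence. A stack $\cX$ of finite type over a Noetherian ring $R$ is \emph{formally proper} if
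\begin{equation}\label{eq:gaga}
\APerf(\cT\times_R\cX)\longrightarrow\APerf(\widehat{\cT}\times_R\cX)
\end{equation}
is an equivalence for every $\cT$ over $R$ that is complete along a closed subset.
\end{mydef}

We prove our positive statements for all such $\cT$, while our negative statements use only power series rings over a field. The results are therefore the same if one tests \eqref{eq:gaga} only on spectra of complete Noetherian rings.

\subsection{Conical groups}
Fix $G=L\ltimes U$ as in Section 1.2. Levi subgroups are conjugate in characteristic zero, so being conical does not depend on the choice of $L$. Choose a maximal torus and a Borel subgroup $T\subset B_L\subset L$. Put $B=B_L\ltimes U=T\ltimes N$, where $N$ is the unipotent radical of $B$. Lie algebras are denoted by the corresponding German letters.

\begin{lemma}\label{lem:conical}
The following are equivalent:
\begin{enumerate}[label=\arabic*)]
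\item $G$ is conical;
\item some cocharacter of $T$ has only positive weights on $\fn$;
\item no nonempty sum of $T$-weights of $\fn$, with repetitions allowed, is zero.
\end{enumerate}
\end{lemma}
\emph{Proof}. Conditions 2) and 3) are equivalent by separation of rational convex cones. Suppose $h$ is central in $L$ and positive on $\fu$. Let $2\rho^\vee$ be the sum of the positive coroots of $L$. Then $mh+2\rho^\vee$ is positive on $\fn$ for $m\gg0$.

Conversely, suppose $h$ is positive on $\fn$. The set of weights of $\fu$ is stable under the Weyl group of $L$. Hence the sum of the Weyl translates of $h$ is positive on $\fu$. This sum pairs to zero with every root, so it is central in $L$. \qed

\section{Formal properness of classifying stacks}
Throughout this section, $\cT$ is a Noetherian derived algebraic stack over $F$ that is complete along $Z$.

\subsection{The reductive case}
The following is known \cite{HLPr}. We include a proof for the test objects used here.

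\begin{lemma}\label{lem:reductive}
The functor $\APerf(\cT\times BL)\to\APerf(\widehat{\cT}\times BL)$ is an equivalence.
\end{lemma}
\emph{Proof}. Let $V_\lambda$ run over the irreducible representations of $L$. For every prestack $Y$, the decomposition $M=\bigoplus_\lambda M_\lambda\otimes V_\lambda$ identifies $\QCoh(Y\times BL)$ with $\prod_\lambda\QCoh(Y)$. If $Y$ is affine, then $M$ is almost perfect if and only if
\begin{equation}\label{eq:criterion}
\text{each $M_\lambda$ is almost perfect, and for each $n$, all but finitely many $M_\lambda$ are $n$-connective.}
\end{equation}
Indeed, if $M$ is almost perfect, then so are its summands. Moreover $\tau_{\leq n}M$ is compact among $n$-truncated modules, so its identity factors through a finite partial sum. Conversely, under \eqref{eq:criterion}, finite partial sums approximate $M$ to arbitrary connectivity. Passing to a smooth affine cover gives the same criterion for $Y=\cT$.

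Full faithfulness follows componentwise from the completeness of $\cT$. For essential surjectivity, let $\widehat M\in\APerf(\widehat{\cT}\times BL)$. Each $\widehat M_\lambda$ is the restriction of some $M_\lambda\in\APerf(\cT)$. Choose a smooth surjection $\Spec A\to Z$, where $Z$ has its reduced structure, and fix $n$. By \eqref{eq:criterion}, $M_\lambda|_{\Spec A}$ is $n$-connective for all but finitely many $\lambda$.

For such a $\lambda$, suppose that the lowest nonzero homotopy sheaf $\pi_jM_\lambda$ has $j<n$. Its ordinary pullback to $\Spec A$ is $\pi_j(M_\lambda|_{\Spec A})=0$. By Nakayama's lemma its support misses $Z$. Thus $\pi_jM_\lambda$ is a nonzero almost perfect complex that vanishes on $\widehat{\cT}$, contradicting completeness. So the $M_\lambda$ satisfy \eqref{eq:criterion}, and $\bigoplus_\lambda M_\lambda\otimes V_\lambda$ is the required object. \qed

\subsection{Harish-Chandra modules}
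Let $\cU$ be the enveloping algebra of $\fu$, regarded as an algebra in $\QCoh(BL)$. For a prestack $Y$, define
\begin{equation}
\HC(Y):=\mathrm{Mod}_{\cU}\big(\QCoh(Y\times BL)\big).
\end{equation}
Let $\HC^{ap}(Y)$ be the full subcategory of modules whose underlying object is almost perfect. When $Y$ is affine, the homotopy groups of an object of $\HC(Y)$ are $(\fg,L)$-modules. Differentiating the action of $U$ gives a functor
\begin{equation}
\iota:\QCoh(Y\times BG)\longrightarrow\HC(Y),
\end{equation}
which is compatible with pullback in $Y$.

\begin{lemma}\label{lem:HC}
If $Y=\Spec A$, then $\iota$ is fully faithful. Its essential image consists of the objects whose homotopy groups are locally nilpotent $\fu$-modules.
\end{lemma}
\emph{Proof}. Both categories consist of $A$-module objects in the corresponding categories for $A=F$, and $\iota$ is $F$-linear. We may therefore assume $A=F$.

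In characteristic zero, $\QCoh(BG)$ is compactly generated by the finite-dimensional representations \cite{BFN}. Such a representation $V$ is also compact in $\HC(\Spec F)$, because it has the finite resolution $\cU\otimes\Lambda^\bullet\fu\otimes V$. This resolution gives
\begin{equation}\label{eq:CE}
\mathrm{RHom}_{\HC}(V,M)=C^*(\fu;V^*\otimes M)^L,
\end{equation}
where $C^*$ is the Chevalley--Eilenberg complex. By Hochschild's theorem \cite{Hoc}, the rational cohomology of a unipotent group in characteristic zero agrees with its Lie algebra cohomology. Hence $\iota$ is fully faithful on compact generators. It preserves colimits and compact objects, so it is fully faithful and has a right adjoint.

Objects in the image of $\iota$ have locally nilpotent homotopy groups. Conversely, let $M$ have this property, and let $M'$ be the cone of the counit at $M$. Then $M'$ also has locally nilpotent homotopy groups, and \eqref{eq:CE} vanishes for $M'$ and all $V$. Tensoring $V$ with representations of $L$ and taking filtered colimits, we get $C^*(\fu;W\otimes M')\simeq0$ for every rational $G$-module $W$.

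Take $W=\OO(G/L)=\OO(U)$. Each $\pi_iM'$ is a rational $U$-module, so $\OO(U)\otimes\pi_iM'$ is isomorphic to the same tensor product with trivial action on the second factor. The complex $C^*(\fu;\OO(U))$ is the de Rham complex of the affine space $U$. Therefore $H^*(\fu;\OO(U)\otimes\pi_iM')$ is $\pi_iM'$, placed in degree zero. The Chevalley--Eilenberg complex has finite length, so the hypercohomology spectral sequence converges. It gives $\pi_iM'=0$ for all $i$. \qed

\subsection{Automatic nilpotence}

\begin{lemma}\label{lem:nilpotent}
Assume $\Hom(G,\Ga)=0$. Let $V$ be a $(\fg,L)$-module, of any dimension, with only finitely many $L$-isotypic components. Then $\fu^mV=0$ for some $m$.
\end{lemma}
\emph{Proof}. The group $G/[G,G]$ is the product of a torus and a vector group. By assumption it is a torus, so
\begin{equation}\label{eq:derived}
\fu\subset[\fg,\fg],\qquad \fg=\ft+[\fg,\fg].
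\end{equation}
Let $J$ be the annihilator of $V$ in the enveloping algebra $\mathrm{U}(\fg)$, and let $\mathrm{gr}\,J\subset\Sym\fg$ be its associated graded ideal. This ideal is stable under the derivations $\mathrm{ad}\,\fg$. In characteristic zero the same is true of its radical. Hence
\begin{equation}
\mathfrak{a}:=\fg\cap\sqrt{\mathrm{gr}\,J}
\end{equation}
is an ideal of $\fg$.

The module $V$ has finitely many $T$-weights. So each element of $\ft$ satisfies a monic polynomial equation on $V$, and each vector in $\fg$ of nonzero weight acts nilpotently. All these elements therefore lie in $\mathfrak{a}$. Since $\fg^T=\ft\oplus\fu^T$, the Lie algebra $\fg/\mathfrak{a}$ is a quotient of $\fu^T$ and is nilpotent. By \eqref{eq:derived} it is also perfect, so it is zero.

It follows that $\Sym\fg/\mathrm{gr}\,J$, and hence $\mathrm{U}(\fg)/J$, is finite-dimensional. By \eqref{eq:derived}, $\fu$ lies in $[\fg,\fg]\cap\mathrm{rad}\,\fg$. This ideal acts by zero on every finite-dimensional simple $\fg$-module \cite[Chapter I, \S5.3]{Bou}. Thus $\fu^m$ kills $\mathrm{U}(\fg)/J$, where $m$ is the length of this module. In other words, $\fu^m\subset J$. \qed

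\begin{prop}\label{prop:HC}
If $\Hom(G,\Ga)=0$, then $\iota:\APerf(Y\times BG)\to\HC^{ap}(Y)$ is an equivalence for every prestack $Y$.
\end{prop}
\emph{Proof}. Both sides are limits over the affine schemes mapping to $Y$, so we may assume that $Y$ is affine. By \eqref{eq:criterion}, each homotopy group of an object of $\HC^{ap}(Y)$ has finitely many $L$-isotypic components. Lemmas \ref{lem:nilpotent} and \ref{lem:HC} show that the object comes from $\QCoh(Y\times BG)$. Almost perfectness on either side is tested on the smooth cover $Y$. \qed

\subsection{Proof of Theorem \ref{thm:main} i)}
\textbf{Sufficiency.} Assume $\Hom(G,\Ga)=0$. By Proposition \ref{prop:HC}, we must show that $\HC^{ap}(\cT)\to\HC^{ap}(\widehat{\cT})$ is an equivalence.

Let $M,M'\in\APerf(\cT\times BL)$. Every $W\in\QCoh(BL)$ is a direct sum of shifts of finite-dimensional representations. Lemma \ref{lem:reductive} therefore gives
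\begin{equation}\label{eq:enriched}
\Map(W\otimes M,M')\xrightarrow{\ \simeq\ }\Map(W\otimes\widehat M,\widehat{M'}).
\end{equation}
If $M$ and $M'$ are $\cU$-modules, the space of module maps is the totalization of $\Map(\cU^{\otimes\bullet}\otimes M,M')$. So \eqref{eq:enriched} proves full faithfulness.

Equation \eqref{eq:enriched} also identifies the endomorphism algebras of $M$ and $\widehat M$ as algebras in $\QCoh(BL)$. A $\cU$-module structure is an algebra map from $\cU$ to this endomorphism algebra \cite[Section 4.7.1]{Lur}. Hence every $\cU$-module structure on $\widehat M$ comes from one on $M$. Together with Lemma \ref{lem:reductive}, this proves essential surjectivity.

\textbf{Necessity.} Let $\chi:G\to\Ga$ be a nonzero homomorphism, and take $\cT=\Spec F[[s]]$ with its closed point. The characters $\exp(s\chi)$ of $G$ over the rings $F[s]/s^n$ define a line bundle on $\widehat{\cT}\times BG$.

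Suppose it comes from $\APerf(\cT\times BG)$. The underlying complex of $F[[s]]$-modules is then free of rank one in degree zero. The action is given by an element of $F[[s]]\otimes_F\OO(G)$ whose expansion is $\sum_n s^n\chi^n/n!$. The coefficients of any element of this tensor product span a finite-dimensional space. But the powers of $\chi$ are linearly independent, a contradiction.

\textbf{Projective spaces.} Assume that $BG$ is formally proper. For $Y=\cT$ or $\widehat{\cT}$, let $\pi:Y\times[\mathbb{P}(W)/G]\to Y\times BG$ be the projection. Beilinson's resolution of the diagonal \cite{Bei} expresses every almost perfect complex on the source as a finite iterated extension of objects $\pi^*M\otimes\OO(i)$, with $M$ almost perfect. Moreover
\begin{equation}
\Map\big(\pi^*M\otimes\OO(i),\pi^*M'\otimes\OO(j)\big)=\Map\big(M,M'\otimes\pi_*\OO(j-i)\big),
\end{equation}
where $\pi_*\OO(j-i)$ is pulled back from a perfect complex on $BG$. Hence \eqref{eq:gaga} for $[\mathbb{P}(W)/G]$ is fully faithful. Its image is closed under extensions and contains these generators, so it is an equivalence. \qed

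\section{Degeneration for quotient stacks}

\subsection{The classifying stack of a Borel subgroup}

\begin{prop}\label{prop:borel}
If \eqref{eq:ss} degenerates for the classifying stack $BB$ of $B$, then $G$ is conical.
\end{prop}
\emph{Proof}. The maps $BT\to BB\to BT$ make the spectral sequence of $BT$ a direct summand of that of $BB$. Each projection $B^n\to T^n$ is a trivial bundle of affine spaces. By descent, $BB\to BT$ induces an isomorphism on de Rham cohomology. The complementary summand therefore converges to zero. If it degenerates, its $E_1$-page vanishes.

By \eqref{eq:BG}, this means that the $B$-invariant projection $\fb\to\fb/\fn=\ft$ induces a quasi-isomorphism of complexes of $\OO(\ft)$-modules
\begin{equation}\label{eq:chevalley}
\OO(\ft)\xrightarrow{\ \simeq\ }R\Gamma(B,\OO(\fb)).
\end{equation}
The Koszul complex of $\OO(\fb)$ on a basis of $\ft^*$ is a finite $B$-equivariant resolution of $\OO(\fn)$. Tensoring \eqref{eq:chevalley} with the Koszul complex on this basis gives $R\Gamma(B,\OO(\fn))\simeq F$. In particular, $\OO(\fn)^B=F$.

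The group $N$ acts trivially on $\fn/[\fn,\fn]$, so $\OO(\fn/[\fn,\fn])^T\subset\OO(\fn)^B=F$. Hence no nonempty sum of weights of $\fn/[\fn,\fn]$ is zero, since such a sum would give a nonconstant invariant monomial. As $\fn$ is nilpotent, each of its weights is a nonempty sum of weights of $\fn/[\fn,\fn]$. Condition 3) of Lemma \ref{lem:conical} follows. \qed

\subsection{Proof of Theorem \ref{thm:main} ii)}
\textbf{a) implies c).} Put $\cX=[X/G]$ and $\cY=[X/B]$. The map $\pi:\cY\to\cX$ is smooth, proper and representable, with fiber the flag variety $G/B=L/B_L$. The Hodge cohomology of $G/B$ is generated by first Chern classes of the line bundles attached to characters of $T$. We may therefore choose classes $c_i\in H^{e_i,e_i}(BT)$ whose pullbacks to $G/B$ form a basis of its Hodge cohomology.

Pull the $c_i$ back to $\cY$. Multiplication by them defines
\begin{equation}\label{eq:LH}
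\bigoplus_i\Lambda^{p-e_i}\LL_\cX[-e_i]\longrightarrow R\pi_*\Lambda^p\LL_\cY.
\end{equation}
The transitivity triangle gives $\Lambda^p\LL_\cY$ a finite increasing filtration whose $j$-th graded piece is $\pi^*\Lambda^{p-j}\LL_\cX\otimes\Omega^j_\pi$. Filter the source of \eqref{eq:LH} by the condition $e_i\leq j$. On graded pieces, \eqref{eq:LH} is the tensor product of $\Lambda^{p-j}\LL_\cX$ with the map
\begin{equation}
\bigoplus_{e_i=j}\OO_\cX[-j]\longrightarrow R\pi_*\Omega^j_\pi.
\end{equation}
This map is an equivalence by base change and the choice of the $c_i$. Hence \eqref{eq:LH} is an equivalence, and the $c_i$ generate $H^{*,*}(\cY)$ as a module over $H^{*,*}(\cX)$.

The $c_i$ are permanent cycles, because the spectral sequence of $BT$ is concentrated in even total degrees. By a) and multiplicativity, the spectral sequence of $\cY$ degenerates.

By Borel's fixed point theorem, $B$ fixes a point of $X$. This gives a section of $\cY\to BB$. The spectral sequence of $BB$ is thus a direct summand of that of $\cY$, and Proposition \ref{prop:borel} applies.

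\textbf{c) implies b).} The weight argument here is of the kind used in \cite{KP}. By Lemma \ref{lem:conical} and the exponential map, $\OO(N)$ is a polynomial ring on $T$-eigenvectors whose weights lie in an open half-space. Choose a finitely generated subring $R\subset F$ over which we have:
\begin{itemize}
\item smooth affine models $B_R=T_R\ltimes N_R\subset G_R$, with $T_R$ split and $\OO(N_R)$ a polynomial ring on the same eigenvectors;
\item a smooth projective quotient $G_R/B_R$ with $R\Gamma(G_R/B_R,\OO)=R$;
\item a smooth proper model $X_R$ with an action of $G_R$.
\end{itemize}
Let $V$ be a representation of $G_R$ that is finitely generated over $R$. The projection formula for $BB_R\to BG_R$ gives $H^*(G_R,V)=H^*(B_R,V)$. The latter is computed by a complex with terms $(V\otimes_R\OO(N_R)^{\otimes i})^{T_R}$. Each term is finitely generated, because $V$ has finitely many weights and each weight space of $\OO(N_R)^{\otimes i}$ has finite rank. So every $H^i(G_R,V)$ is finitely generated.

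The complex $\Lambda^p\LL_{[X_R/G_R]/R}$ is perfect. Its pushforward along the proper map to $BG_R$ is bounded with coherent cohomology. It follows that $[X_R/G_R]$ is Hodge-proper over $R$.

\textbf{b) implies a).} This is Theorem \ref{thm:KP}. \qed

\subsection{The group $G_0$}
\emph{Proof of Corollary \ref{cor:main}}. The commutator subgroup of $G_0$ is $\Ga^2$, so $\Hom(G_0,\Ga)=0$. The weights on $\fu$ are $1$ and $-1$, so $G_0$ is not conical. Theorem \ref{thm:main} gives every assertion except the one about formally proper spreadings.

Suppose such a spreading exists. After enlarging $R$, we may assume that it is $BG_{0,R}$. Let $k$ be a finite residue field of $R$, of characteristic $\ell$, and put $H=H^2(G_{0,k},k)$. Apply \eqref{eq:gaga} with $\cT=\Spec k[[s]]$ to the self-extensions of the structure sheaf. We find that $k[[s]]\otimes_kH\to H[[s]]$ is an isomorphism, so $H$ is finite-dimensional.

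On the other hand, $H=H^2(\Ga^2,k)^{\Gm}$, and $H^1(\Ga,k)$ is the space of additive polynomials. By the K\"unneth formula, the invariant classes
\begin{equation}
x^{\ell^i}\cup y^{\ell^i}\in H,\qquad i\geq0,
\end{equation}
are linearly independent. This is a contradiction. \qed

The failure of degeneration for $BG_0$ can be seen in degree two. We have $H^{0,2}(BG_0)=(\Lambda^2\fu^*)^{\Gm}=F$, and $H^{1,1}(BG_0)$ contains $\ft^*=F$. However, $H^2_{dR}(BG_0)=H^2_{dR}(B\Gm)$ has dimension one. The class in $H^{0,2}$ also obstructs non-commutative degeneration.

\begin{prop}\label{prop:nc}
The Connes operator on $HH_*(\Perf(BG_0))$ is nonzero. In particular, the spectral sequence from Hochschild to periodic cyclic homology does not degenerate.
\end{prop}
\emph{Proof}. The characters of $\Gm$ generate $\Perf(BG_0)$. By Lemma \ref{lem:HC} and Koszul duality for the polynomial ring $\cU$, they span a dg category $\mathcal{A}$ with the following model. Its objects are the integers, and its morphism spaces are the $\Gm$-weight spaces of $\Lambda^\bullet\fu^*=\Lambda(\xi,\eta)$. Composition is the wedge product, and the differential is zero.

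View the endomorphism $\xi\eta$ of the object $0$ as a Hochschild cycle of length zero. There is a dg functor from $\mathcal{A}$ to the graded commutative algebra $\Lambda(\xi,\eta)$. For such an algebra, projection onto chains of length zero is a chain map. Hence $[\xi\eta]\neq0$ in $HH_*(\mathcal{A})$.

Let $\delta$ be the derivation of $\mathcal{A}$ given by the exterior degree. Its Lie derivative sends $[\xi\eta]$ to $2[\xi\eta]$. By the Cartan homotopy formula \cite{Get}, this Lie derivative is, up to sign, the graded commutator of the Connes operator with contraction by $\delta$. So the Connes operator cannot vanish. \qed

\section{Hodge-proper varieties}
In this section the ground field is $\mathbb{C}$, and $r\geq1$ is fixed.

\subsection{Serre's surface and its powers}
Let $E$ be an elliptic curve, and let $0\to\OO_E\to\cV\to\OO_E\to0$ be a non-split extension with class $e\in H^1(E,\OO)$. Let $\pi:S\to E$ be the bundle of lines in $\cV$, and let $C\subset S$ be the section given by the subbundle $\OO_E$. Serre's surface is $S^\circ=S\setminus C$. The line bundle $\OO(-C)$ is tautological, and $\Omega^1_{S/E}\cong\OO(-2C)$.

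Put $A=E^r$, $P=S^r$ and $P^\circ=(S^\circ)^r$. Let $C_i\subset P$ be the pullback of $C$ from the $i$-th factor, and let $D=\sum_iC_i$, so that $P^\circ=P\setminus D$. Choose $\cL\in\mathrm{Pic}^0(A)$ of infinite order, and use the same letter for its pullback to $P$.

Call a vector bundle on $P$ \emph{admissible} if it has a finite filtration with quotients of the form $\OO(\sum_ik_iC_i)$, $k_i\in\mathbb{Z}$. Extensions, tensor products and exterior powers of admissible bundles are admissible. Since $\Omega^1_E$ is trivial, $\Omega^1_P$ is admissible.

\begin{lemma}\label{lem:admissible}
Let $\cE$ be admissible.
\begin{enumerate}[label=\roman*)]
\item For $n\neq0$, the bundle $\cE\otimes\cL^n$ has no cohomology on $P$ and none on $P^\circ$.
\item $H^q(P^\circ,\cE)=0$ for $q>0$, and $\dim H^0(P^\circ,\cE)=\mathrm{rank}\,\cE$.
\end{enumerate}
\end{lemma}
\emph{Proof}. i) The nonzero sheaves $R^j\pi_*\OO(kC)$ are symmetric powers of $\cV$ or of its dual. They are therefore iterated extensions of $\OO_E$. It follows that the direct images of $\OO(\sum_ik_iC_i)$ on $A$ are iterated extensions of $\OO_A$. A nontrivial element of $\mathrm{Pic}^0(A)$ has no cohomology \cite[\S8]{Mum}, which proves the claim on $P$. The cohomology on $P^\circ$ is the colimit over $k$ of $H^*(P,\cE(kD)\otimes\cL^n)$, so it vanishes too.

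ii) On $P^\circ$, the bundle $\cE$ is an iterated extension of trivial line bundles. By the K\"unneth formula it suffices to show that $R\Gamma(S^\circ,\OO)=\mathbb{C}$.

The map $S^\circ\to E$ is a $\Ga$-torsor with class $\pm e$. Filter the direct image of $\OO_{S^\circ}$ by degree in the fiber coordinate $z$. Each graded piece $\mathrm{gr}_k$, $k\geq0$, is $\OO_E$. Since $(z+a)^k=z^k+kaz^{k-1}+\cdots$, the connecting map $H^0(E,\mathrm{gr}_k)\to H^1(E,\mathrm{gr}_{k-1})$ is multiplication by $\pm ke$. It is an isomorphism for all $k\geq1$, so only $H^0(E,\mathrm{gr}_0)$ survives. \qed

\subsection{The construction}
Let $s_D$ be the canonical section of $\OO(D)$. Write $(x,y)$ for the tautological coordinates on the total space of $\cL\oplus\cL^{-1}(D)$ over $P$, and define
\begin{equation}
X:=\{xy=s_D\}\setminus\{x=y=0\}.
\end{equation}
This is a quasi-projective scheme, covered by $X_0=\{x\neq0\}$ and $X_1=\{y\neq0\}$. These open subsets are the $\Gm$-torsors over $P$ attached to $\cL$ and to $\cL^{-1}(D)$. Their intersection $X^\circ$ is the restriction of $X_0$ to $P^\circ$. Thus $X$ is smooth and connected, of dimension $2r+1$.

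\begin{lemma}\label{lem:pieces}
\begin{enumerate}[label=\roman*)]
\item The varieties $X_0$, $X_1$, $X^\circ$ and $X$ are Hodge-proper.
\item $H^q(X^\circ,\Omega^p)=0$ for $q>0$, and the spectral sequence of $X^\circ$ degenerates.
\item Pullback gives $H^r(A,\OO)\cong H^r(X_i,\OO)$ for $i=0,1$. Restriction gives
\begin{equation}\label{eq:two}
H^r(X,\OO)\cong H^r(X_0,\OO)\oplus H^r(X_1,\OO)\cong\mathbb{C}^2.
\end{equation}
\end{enumerate}
\end{lemma}
\emph{Proof}. Let $f:Y\to P$ be the $\Gm$-torsor attached to a line bundle $\mathcal{M}$. Then $\Omega^1_Y=f^*\cE$, where $\cE$ is an extension of $\OO_P$ by $\Omega^1_P$. In particular $\cE$ is admissible of rank $2r+1$. The map $f$ is affine, and
\begin{equation}
f_*\Omega^p_Y=\bigoplus_{n\in\mathbb{Z}}\Lambda^p\cE\otimes\mathcal{M}^n.
\end{equation}
For $\mathcal{M}=\cL$ or $\cL^{-1}(D)$, Lemma \ref{lem:admissible} i) shows that only the summand $n=0$ has cohomology, both on $P$ and on $P^\circ$. This cohomology is finite-dimensional, on $P$ by properness and on $P^\circ$ by Lemma \ref{lem:admissible} ii). The Mayer--Vietoris sequence completes the proof of i).

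Lemma \ref{lem:admissible} ii) also gives the vanishing in ii), and shows that the Hodge cohomology of $X^\circ$ has total dimension $2^{2r+1}$. Now $P^\circ\to A$ is a bundle of affine spaces and $\cL$ is topologically trivial. So $X^\circ$ is homotopy equivalent to $(S^1)^{2r+1}$. Its de Rham cohomology thus has the same total dimension, which proves ii).

Finally, $H^r(X_i,\OO)=H^r(P,\OO)=H^r(A,\OO)=\mathbb{C}$. The Mayer--Vietoris sequence gives \eqref{eq:two}, because $H^*(X^\circ,\OO)$ consists only of the constants. \qed

\subsection{Proof of Theorem \ref{thm:variety}}
We have shown that $X$ is Hodge-proper and that $\dim E_1^{0,r}=2$. No differential enters position $(0,r)$, and only $d_1,\dots,d_{r+1}$ can leave it.

\textbf{Step I: $d_1,\dots,d_{r-1}$ vanish in position $(0,r)$.} For a smooth variety $Y$, let $K(Y)$ be the $r$-th hypercohomology of the truncated de Rham complex $\OO_Y\to\cdots\to\Omega_Y^{r-1}$. We must show that $K(X)\to H^r(X,\OO)$ is surjective.

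By Lemma \ref{lem:pieces} ii), $K(X^\circ)=0$. Hence $K(X)\to K(X_0)\oplus K(X_1)$ is surjective. The map $K(A)\to H^r(A,\OO)$ is surjective, since the spectral sequence of $A$ degenerates. By Lemma \ref{lem:pieces} iii), each $K(X_i)\to H^r(X_i,\OO)$ is then surjective. The claim follows from \eqref{eq:two}.

\textbf{Step II: $d_{r+1}$ vanishes in position $(0,r)$.} Its target is in position $(r+1,0)$. Restriction embeds $H^0(X,\Omega^{r+1})$ into $H^0(X^\circ,\Omega^{r+1})$, and the spectral sequence of $X^\circ$ degenerates. So no nonzero global $(r+1)$-form on $X$ becomes a boundary on any page.

\textbf{Step III: $\dim E_\infty^{0,r}\leq1$.} This space is the image of $H^r_{dR}(X)\to H^r(X,\OO)$. Choose a smooth projective compactification $\overline X$ with normal crossings boundary. The logarithmic de Rham complex on $\overline X$ computes $H^*_{dR}(X)$ \cite{Del}, so the map factors through $H^r(\overline X,\OO)$. The variety $\overline X$ is birational to $A\times\mathbb{P}^{r+1}$. Since $\dim H^r(\OO)$ is a birational invariant of smooth projective complex varieties, $\dim H^r(\overline X,\OO)=1$.

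Step I gives $\dim E_r^{0,r}=2$, while Steps II and III give $\dim E_{r+1}^{0,r}\leq1$. Therefore $d_r$ is nonzero on $E_r^{0,r}$. \qed

\end{document}
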